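\documentclass[12pt,a4paper]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newcommand{\BW}{\mathrm{BW}}

\begin{document}

\title[A forbidden factor for AR clustering]{A forbidden factor for clustering Arnoux-Rauzy words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 68R15}

\begin{abstract}
Ferenczi and Zamboni gave an explicit bound on the length of the words of an Arnoux-Rauzy language which cluster under the Burrows-Wheeler transform. We give a short, self-contained proof of their theorem, with the same bound and the same assertions on sharpness. One word and its reverse prevent clustering, and the bound comes from the gaps between their occurrences. The proof applies to larger alphabets, where it improves their bound.
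\end{abstract}

\maketitle

In \cite{fz}, Ferenczi and Zamboni show that {\em clustering} for the {\em Burrows-Wheeler transform} is equivalent to an order condition on bispecial words. Answering a question of Dolce, they deduce that an {\em Arnoux-Rauzy language} has no clustering word of length $K$ or more, for an explicit $K$ which is sharp for the Tribonacci language but not in general. These are Theorems 1 and 10 of \cite{fz}, in the numbering of the arXiv version, which we use throughout. We prove both in full, as Theorems \ref{order} and \ref{main} below, assuming no outside result.

The only earlier proof of the bound that we know is the original one. It shows that a clustering word cannot contain three out of four given extensions of a certain bispecial word. To find three of them in every word of length $K$, it computes the return times of two singular words, following \cite{mh} and \cite{cc}. It then estimates, in two separate cases, the room needed to extend these singular words, using a second description of the language in which the generating words are sorted by length.

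Our proof rests on the observation that two well-chosen extensions are enough, and that they are the two ends of a single word $aPb$, where $P$ is a palindrome (Lemma \ref{forb}). This word and its reverse can be seen at explicit places in a longer palindrome, and a copy of the longer palindrome ends at each boundary between generating words. The bound follows from one inequality between lengths. We need no singular words, no exact return times, no sorting by length and no distinction of cases.

The case of equality in the same argument shows that $K$ is not sharp for a whole class of languages, which includes the two examples of \cite{fz}. We also note a counter-example to Conjecture 1 of \cite{fz}, and we end with alphabets of more than three letters.

\section{Basic definitions}

We consider words on a finite alphabet. The length of $u$ is $|u|$, its reverse is $\bar u$, and $u$ is a {\em palindrome} if $u=\bar u$. Positions in a word are numbered from $1$, and the position of an occurrence of a factor is that of its first letter.

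Let $u$ be nonempty. Its {\em conjugates} are its $|u|$ cyclic shifts, counted with multiplicity, so $u$ need not be primitive. We write $\Lambda_u$ for the set of factors of $u^\omega=uuu\cdots$. A word is {\em bispecial} in $\Lambda_u$ if it extends in $\Lambda_u$ by at least two letters on the left and by at least two letters on the right.

\section{Clustering and the order condition}

Let $<$ and $\prec$ be two total orders on the alphabet.

\begin{definition}
Sort the conjugates of $u$ lexicographically for $<$. Their last letters form the {\em Burrows-Wheeler transform} $\BW(u)$ \cite{bw}. The word $u$ {\em clusters for} $(<,\prec)$ if the letters of $\BW(u)$ are non-decreasing for $\prec$. It {\em clusters} if it does so for some pair of orders.
\end{definition}

Clustering for a permutation $\pi$, in the terms of \cite{fz}, corresponds to defining $p\prec q$ by $\pi^{-1}p<\pi^{-1}q$. We have no need to exclude $\pi=Id$.

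The next statement is Theorem 1 of \cite{fz}. We prove it by comparing two conjugates directly, as is done for opposite orders in Section 5 of \cite{dlp}.

\begin{theorem}\label{order}
A word $u$ clusters for $(<,\prec)$ if and only if
\begin{equation}\label{oc}
p\prec p'\iff q<q'
\end{equation}
for all $pvq$ and $p'vq'$ in $\Lambda_u$, where $v$ is a word and $p\neq p'$, $q\neq q'$ are letters. The bispecial words of $\Lambda_u$ have length at most $|u|-2$ and occur in $uu$.
\end{theorem}
\noindent{\bf Proof}\\
Clustering means that $p\prec p'\Leftrightarrow s<s'$ for any two conjugates $s,s'$ with different last letters $p,p'$. Given such $s,s'$, let $v$ be their longest common prefix, followed by $q$ in $s$ and by $q'$ in $s'$. Then $pvq$ and $p'vq'$ are in $\Lambda_u$, and $s<s'$ means $q<q'$. Every pair $pvq$, $p'vq'$ as in the statement arises in this way: take the conjugates which start just after $p$ and $p'$ in occurrences of these two words in $u^\omega$. This proves the equivalence.

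Similarly, a bispecial word $v$ is the longest common prefix of two different conjugates, so it occurs in $uu$. These conjugates contain each letter equally often, so they differ in at least two positions, and $|v|\leq |u|-2$. \qed

\section{Arnoux-Rauzy languages}\label{sar}

\subsection{Definitions}
The alphabet is now $\{a,b,c\}$. To each letter we attach a sequence of words, denoted by the corresponding capital: thus $Z_k$ is $A_k$, $B_k$ or $C_k$ when $z$ is $a$, $b$ or $c$.

\begin{definition}\label{dar}
Let $D=d_0d_1\cdots$ be an infinite word in which every letter occurs infinitely often. Let $w_0$ be empty and $Z_0=z$ for each letter $z$. At {\em stage} $k$, with $t=d_k$, put
$$w_{k+1}=w_kT_k,\qquad T_{k+1}=T_k,\qquad Z_{k+1}=Z_kT_k\quad\text{for } z\neq t.$$
The factors of all the $Z_k$ form the {\em Arnoux-Rauzy (AR) language} $\Lambda$ with {\em directive word} $D$. For $D=(abc)^\omega$ it is the {\em Tribonacci language}.
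\end{definition}

We call $A_k$, $B_k$, $C_k$ the {\em $k$-blocks}. The word $Z_j$ is a prefix of $Z_k$ if $j\leq k$, and a product of $k$-blocks if $j\geq k$. Hence $Z_k$ begins with $z$, and, for any given $k$, every word of $\Lambda$ occurs in a product of $k$-blocks.

The following identities are classical, see \cite{ar}, \cite{djp}, \cite{jv}.

\begin{lemma}\label{pal}
For every $k\geq 0$ and every letter $z$:
\begin{itemize}
\item[(i)] $w_k$ is a palindrome and $w_kZ_k=\bar Z_kw_k$;
\item[(ii)] if $j<k$, then $w_k$ begins with $w_jd_j$ and ends with $d_jw_j$;
\item[(iii)] if $j$ is the last stage before $k$ with $d_j=z$, then $w_k=w_jZ_k$; if there is no such stage, then $Z_k=zw_k$.
\end{itemize}
\end{lemma}
\noindent{\bf Proof}\\
Assertion (i) is clear for $k=0$. Assume it for $k$ and let $t=d_k$. Then $w_{k+1}=w_kT_k=\bar T_kw_k$ is a palindrome, and for $z\neq t$
$$w_{k+1}Z_{k+1}=w_kT_kZ_kT_k=\bar T_k\bar Z_k\bar T_kw_k=\bar Z_{k+1}w_{k+1}.$$
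For $z=t$, delete $Z_k$ and $\bar Z_k$ from this line.

For (ii), $w_jd_j$ is a prefix of $w_{j+1}$, hence of the palindrome $w_k$.

The two identities in (iii) hold for $k=j+1$ and for $k=0$ respectively. They persist because a stage with $d_k\neq z$ appends the same word to $w_k$ and to $Z_k$. \qed\\

After renaming the letters, we assume that they first appear in $D$ in the order $a,b,c$. We keep the notation of \cite{fz} for the following stages.
\begin{itemize}
\item The first $b$ of $D$ is at stage $\lambda_1$ and the first $c$ is at stage $\lambda_2$, so that $0<\lambda_1<\lambda_2$.
\item For $z\in\{a,b\}$, the last $z$ before stage $\lambda_2$ is at stage $\lambda_z$, and the first $z$ after stage $\lambda_2$ is at stage $\mu_z$.
\item The letters $x,y$ are defined by $\{x,y\}=\{a,b\}$ and $\mu_x<\mu_y$.
\end{itemize}

\subsection{Non-clustering words}
The next lemma replaces Lemma 9 of \cite{fz}, and uses the same three bispecial words $w_0$, $w_{\lambda_1}$, $w_{\lambda_2}$. For the Tribonacci language, the fact that no pair of orders suits all three already appears in Example 4.1 of \cite{bif}.

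\begin{lemma}\label{forb}
Let $k>\lambda_2$. If $\Lambda_u$ contains $aw_kb$ or $bw_ka$, then $u$ does not cluster.
\end{lemma}
\noindent{\bf Proof}\\
Put $r=w_{\lambda_1}=a^{\lambda_1}$ and $s=w_{\lambda_2}$. By Lemma \ref{pal}(ii), $aw_kb$ begins with $asc$ and ends with $csb$, while $s$ begins with $rb$ and ends with $br$. So $aw_kb$ contains the following pairs of words:
\begin{gather}
\{ab,\ ba\},\qquad \{ac,\ ca\},\qquad \{brc,\ crb\},\label{first}\\
\{ba,\ ac\},\qquad \{arb,\ brc\},\qquad \{asc,\ csb\}.\label{second}
\end{gather}
Suppose that $aw_kb\in\Lambda_u$ and that $u$ clusters for $(<,\prec)$. Each pair in (\ref{first}) has the form $\{pvq,\ qvp\}$, for which (\ref{oc}) reads $p\prec q\Leftrightarrow q<p$. Thus the two orders are opposite on $\{a,b,c\}$.

The pairs in (\ref{second}) have the form $\{pvm,\ mvq\}$, where $\{p,m,q\}=\{a,b,c\}$ and $m$ is $a$, $b$, $c$ in turn. For such a pair, (\ref{oc}) gives
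$$m<q\iff p\prec m\iff m<p.$$
So none of the three letters lies between the other two, which is absurd.

Both forms are preserved by reversal, so the argument applies also to $bw_ka$, the reverse of $aw_kb$. \qed\\

We can now prove Theorem 10 of \cite{fz}, with a more general statement of non-sharpness.

\begin{theorem}\label{main}
Let $\Lambda$ be an AR language and
$$K=|w_{\lambda_y}|+\max(|C_{\mu_y+1}|,|X_{\mu_y+1}|)+1.$$
\begin{itemize}
\item[(i)] No word of $\Lambda$ of length at least $K$ clusters.
\item[(ii)] If $y=a$, no word of $\Lambda$ of length $K-1$ clusters either. In particular $K$ is not sharp when $D$ begins with $abacba$, where $\lambda_x<\lambda_y$, or with $abcba$, where $\lambda_y<\lambda_x$.
\item[(iii)] The Tribonacci language has a clustering word of length $K-1$.
\end{itemize}
\end{theorem}
\noindent{\bf Proof}\\
Put $P=w_{\mu_x}$, $\delta=|P|-|w_{\lambda_y}|>0$ and $n=\mu_y+1$, and let $L$ be the largest length of an $n$-block. Every $n$-block ends with $Y_n=Y_{\mu_y}$, so
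$$K-1=|w_{\lambda_y}|+L=|P|+L-\delta.$$
Lemma \ref{pal}(iii) gives
$$w_{\mu_y}=w_{\lambda_y}Y_{\mu_y},\qquad P=w_{\lambda_x}X_{\mu_x},\qquad C_{\lambda_2}=cw_{\lambda_2}.$$
By the first identity $|Y_{\mu_y}|>\delta$, so every $n$-block is longer than $\delta$. By the other two, $|C_{\mu_y}|\geq |C_{\mu_x}|+|X_{\mu_x}|>|w_{\lambda_x}|+|X_{\mu_x}|=|P|\geq\delta$. Hence
\begin{equation}\label{ineq}
L\geq |C_{\mu_y}|+|Y_{\mu_y}|>2\delta.
\end{equation}

By Lemma \ref{forb}, a clustering word contains neither $xPy$ nor $yPx$. We locate these two words in
$$w_n=w_{\mu_y}Y_{\mu_y}=\bar Y_{\mu_y}w_{\mu_y}.$$
As $w_{\mu_y}$ ends with $xP$, the first factorization shows $xPy$ at position $|w_{\mu_y}|-|P|$. As $w_{\mu_y}$ begins with $Px$, the second shows $yPx$ at position $|Y_{\mu_y}|=|w_{\mu_y}|-|w_{\lambda_y}|$, which is $\delta$ further to the right.

Let $u\in\Lambda$ be a clustering word. Choose a product $V$ of $n$-blocks containing $u$, and fix an occurrence of $u$ in the first $V$ of the infinite word $w_nV^\omega$. By Lemma \ref{pal}(i), this infinite word has, besides its initial copy of $w_n$, a copy of $w_n$ ending at the end of each block. In every one of these copies, mark the two occurrences found above. Successive copies are shifted by more than $\delta$ and at most $L$. So the marked words alternate between $xPy$ and $yPx$, the step from an $xPy$ to the next marked word is $\delta$, and the step from a $yPx$ to the next one is at most $L-\delta$. By (\ref{ineq}), $\delta<L-\delta$.

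The first marked word starts before $u$. Let $i$ be the position of the last marked word which starts strictly before $u$, and $j$ the position of the next one. The latter ends at position $j+|P|+1$ and is not contained in $u$. Hence $u$ lies within the positions $i+1,\dots,j+|P|$, and
$$|u|\leq |P|+j-i\leq |P|+L-\delta=K-1.$$
This proves (i).\\

If $|u|=K-1$, then $u$ fills these positions and $j-i=L-\delta>\delta$. So the marked word at $i$ is $yPx$ and the one at $j$ is $xPy$. Thus $u$ ends with $xP$ and begins with $P$, whose first letter is $a$, and $uu$ contains $xPa$. When $y=a$ this word is $bPa$, contrary to Lemma \ref{forb}. This proves (ii).\\

For the Tribonacci language, $y=b$, $\lambda_y=1$, $\mu_y=4$, $|A_5|=20$ and $|C_5|=24$, so $K=26$. As in \cite{fz}, we take $u=aB_4C_4$, which has length $25$ and occurs in $A_6=A_4B_4C_4B_4$. We label its letters by an orbit of a discrete interval exchange, in the manner of \cite{fz13}:
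\begin{center}\footnotesize
\setlength{\arraycolsep}{2pt}
$\begin{array}{*{25}{c}}
a&b&a&c&a&b&a&a&b&a&c&a&b&a&c&a&b&a&a&b&a&c&a&b&a\\
13&24&6&17&10&21&3&14&25&7&18&11&22&4&15&8&19&1&12&23&5&16&9&20&2
\end{array}$
\end{center}
The letters $a$, $c$, $b$ carry the labels $1$--$14$, $15$--$18$, $19$--$25$, and the cyclically next label is obtained by adding $11$, $-7$, $-18$ respectively. So two labels keep their order as long as the same letters are read from them, and the labels sort the conjugates of $u$ for $a<c<b$. The labels $1$--$7$, $8$--$11$, $12$--$25$ are preceded by $b$, $c$, $a$ respectively. Hence $\BW(u)=b^7c^4a^{14}$, which proves (iii). \qed\\

The same kind of labelling shows that Conjecture 1 of \cite{fz}, as stated in the arXiv version, is false. The conjecture is that the word built in Proposition 14 there is a longest clustering word of $\Lambda$, at least among the conjugates of blocks of AR languages.

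\begin{example}\rm
Let $D$ begin with $abcacb$. Then $K=44$, and the conjectured word is $C_5^2A_5$, of length $40$. Consider
$$u=aB_5A_5=A_3A_3C_3A_3A_3C_3A_3,\qquad A_3=abacaba,\quad C_3=caba,$$
of length $43$. If $k\geq 6$ and $d_k=a$, then $C_k$ ends with $aB_5$, so $u$ occurs in $C_{k+1}=C_kA_k$ and belongs to $\Lambda$. Give $a$, $c$, $b$ the labels $1$--$24$, $25$--$31$, $32$--$43$ and the increments $19$, $-12$, $-31$. The orbit of $22$ has period $43$ and spells $u$, so $\BW(u)=b^{12}c^7a^{24}$ for $a<c<b$. Moreover $u$ is conjugate to the block $A_7=A_3(C_3A_3A_3)^2$ of any AR language whose directive word begins with $abcaacc$.
\end{example}

\section{Larger alphabets}

Definition \ref{dar} makes sense on any finite alphabet with at least three letters, with one $k$-block for each letter. Let $a,b,c$ be the first three letters to appear in $D$, in this order, and define $x$, $y$ and the stages $\lambda$, $\mu$ as in Section \ref{sar}.

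\begin{proposition}
Let $L$ be the largest length of a $(\mu_y+1)$-block. Every clustering word of $\Lambda$ has length at most $|w_{\lambda_y}|+L$, and the inequality is strict if $y=a$.
\end{proposition}
\noindent{\bf Proof}\\
Lemma \ref{pal} does not depend on the number of letters, and Lemma \ref{forb} uses only the restrictions of the two orders to $\{a,b,c\}$. The proof of Theorem \ref{main}(i) and (ii) then applies as written with $K=|w_{\lambda_y}|+L+1$, since the three identities taken from Lemma \ref{pal}(iii) hold whatever other letters occur in $D$ after stage $\lambda_2$. \qed\\

Proposition 23 of \cite{fz} has the larger term $|w_{\lambda_2}|$ in place of $|w_{\lambda_y}|$. Beyond three letters, the smaller term is obtained there only for $D=(abcd)^\omega$.

\begin{thebibliography}{10}

\bibitem{ar} P. ARNOUX, G. RAUZY: Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$, {\it Bull. Soc. Math. France} 119 (1991), p. 199--215.

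\bibitem{bif} V. BERTH\'E, C. DE FELICE, F. DOLCE, J. LEROY, D. PERRIN, C. REUTENAUER, G. RINDONE: Bifix codes and interval exchanges, arXiv:1408.0389.

\bibitem{bw} M. BURROWS, D.J. WHEELER: A block-sorting lossless data compression algorithm, Technical Report 124, Digital Equipment Corporation, 1994.

\bibitem{cc} J. CASSAIGNE, N. CHEKHOVA: Fonctions de r\'ecurrence des suites d'Arnoux-Rauzy et r\'eponse \`a une question de Morse et Hedlund, {\it Ann. Inst. Fourier (Grenoble)} 56 (2006), p. 2249--2270.

\bibitem{dlp} B. DEQU\^ENE, M. LAPOINTE, Y. PALU, P.-G. PLAMONDON, C. REUTENAUER, H. THOMAS: A generalization of perfectly clustering words and band bricks for certain gentle algebras, {\it Combinatorial Theory} 5 (2025), no. 1; arXiv:2301.07222.

\bibitem{djp} X. DROUBAY, J. JUSTIN, G. PIRILLO: Episturmian words and some constructions of de Luca and Rauzy, {\it Theoret. Comput. Sci.} 255 (2001), p. 539--553.

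\bibitem{fz13} S. FERENCZI, L.Q. ZAMBONI: Clustering words and interval exchanges, {\it J. Integer Seq.} 16 (2013), Article 13.2.1.

\bibitem{fz} S. FERENCZI, L.Q. ZAMBONI: Clustering and Arnoux-Rauzy words, {\it Adv. in Appl. Math.} 153 (2024), 102621; arXiv:2305.18986.

\bibitem{jv} J. JUSTIN, L. VUILLON: Return words in Sturmian and episturmian words, {\it Theor. Inform. Appl.} 34 (2000), p. 343--356.

\bibitem{mh} M. MORSE, G.A. HEDLUND: Symbolic dynamics II. Sturmian trajectories, {\it Amer. J. Math.} 62 (1940), p. 1--42.

\end{thebibliography}
\end{document}
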